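# On the multiple M0-brane system in curved D=11 superspaces: an obstruction to the covariant coupling, and exact actions in AdS₄×S⁷ and AdS₇×S⁴

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and summary

The relative motion of $N$ nearly coincident M0-branes (the mM0 system) is described by $SU(N)$ matrix mechanics with sixteen supercharges. Bandos [2] coupled this mechanics to the center of energy by means of a spinor moving frame. He obtained a Lorentz covariant action with 32 rigid and 16 local supersymmetries. Its equations were analyzed in [3] and in chapter 5 of Meliveo's thesis [1]. There it was found that the matrix fields break the $K_9$ gauge symmetry of a single M0-brane down to a remnant, and that every supersymmetric bosonic solution is massless and 1/2 BPS.

These results hold in flat superspace. In [2] it was proposed to seek the curved superspace action as a series in the supergravity field strengths, and the difficulty was expected to be technical. Ref. [3] lists this among the most important open problems, and suggests the AdS and pp-wave superspaces as a first step.

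Several partial results are known. The superembedding approach gives mM0 equations in any background, with the center of energy moving as a single M0-brane [4, 5]. A three-dimensional counterpart of the action exists in AdS₃ superspace [6]. There are bosonic or linearized couplings to backgrounds with an isometry [7], and multiple D0-brane actions in flat superspace [8]. To our knowledge, no κ-symmetric mM0 action in a curved 11D superspace has been given.

We obtain two results.

**A.** *The series proposed in [2] does not exist.* For $N\ge2$, a first order κ-symmetric action that is a power series in the matrix fields and the field strengths forces the superspace to be flat. This remains true if arbitrary higher order terms are added to the flat action. The reason is that in a curved background two κ-transformations close on $K_9$, which the matrix fields break.

**B.** *The obstruction disappears when the flux is used to fix the $K_9$ directions of the frame.* In this way we construct mM0 actions in AdS₄×S⁷, AdS₇×S⁴ and the pp-wave, with exact κ-symmetry and all 32 rigid supersymmetries. We reduce their equations and BPS conditions to those of the BMN matrix model [9].

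Result A is related to the known failure of Lorentz invariance of the matrix membrane at finite $N$ [10]. It differs from the obstruction of [11], which concerns quantum graviton exchange. Result B uses the minimal coupling construction of symplectic geometry [12] and the $su(2|4)$ structure of the BMN model [13, 14].

Section 2 fixes the notation. Section 3 proves A, and sections 4 and 5 establish B.

## 2. The mM0 system in spinor moving frame formulation

In this section we collect the facts about 11D superspace and about the flat action that are used below. The exterior derivative acts from the left.

### 2.1 Moving frame and supergravity constraints

The frame vectors obey $u^=\!\cdot u^\#=2$ and $u^i\!\cdot u^j=-\delta^{ij}$, with $i=1,\dots,9$ and all other products zero. The spinors $v^-_q$, $q=1,\dots,16$, obey $v_q^-\Gamma^au^=_a=0$ and

$$v^-_q\Gamma_{a_1\dots a_n}v^-_s\ \propto\ u^=_{[a_1}u^{j_2}_{a_2}\cdots u^{j_n}_{a_n]}\,\gamma^{j_2\dots j_n}_{qs}. \tag{2.1}$$

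The projections of the supervielbein on the frame, together with the Cartan forms

$$\Omega^{=i}=u^=\!\cdot Du^i,\quad \Omega^{\#i}=u^\#\!\cdot Du^i,\quad \Omega^{ij}=u^i\!\cdot Du^j,\quad \sigma=\tfrac12u^=\!\cdot Du^\#,$$

make up a coframe on the frame bundle $\mathcal F$. The table lists the dual vector fields and their weight $w$, defined as mass dimension minus boost weight.

| Forms | Dual vector fields | $w$ |
|---|---|---|
| $\Omega^{\#i}$ | $K_i$ | $-1$ |
| $E^\#,\ E^{+q},\ \Omega^{ij},\ \sigma$ | $D_\#,\ D_{+q},\ M_{ij},\ B$ | $0$ |
| $E^i,\ E^{-q},\ \Omega^{=i}$ | $D_i,\ D_{-q},\ \bar K_i$ | $1$ |
| $E^=$ | $D_=$ | $2$ |

The $K_i$ generate $K_9$.

We use the on-shell superspace of [15] in the form given in section II of [4]. The bosonic torsion is $T^a\propto E^\alpha\wedge E^\beta\,\Gamma^a_{\alpha\beta}$, and

$$T_{a\beta}{}^\alpha\ \propto\ (t_a)_\beta{}^\alpha,\qquad t_a=F_{abcd}\Gamma^{bcd}+\tfrac18F^{bcde}\Gamma_{abcde}, \tag{2.2}$$

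$$R_{\alpha\beta}{}^{ab}=\big(c_1F^{abcd}\Gamma_{cd}+c_2(*F)^{abc_1\dots c_5}\Gamma_{c_1\dots c_5}\big)_{\alpha\beta},\qquad c_1,c_2\neq0. \tag{2.3}$$

The remaining torsions and curvatures are polynomials, without constant term, in the superfield $F_{abcd}$ and its covariant derivatives. In particular, $T_{ab}{}^\alpha$ and $R_{a\alpha}{}^{bc}$ are linear in $D_\alpha F$. Hence $F\equiv0$ implies that the superspace is locally flat.

### 2.2 The action in flat superspace

Let $y=(X^i,P^i,\Psi_q)$ denote the traceless Hermitian matrices. The action of [1, 2] can be written as

$$S_0=\int\Big[\rho E^=+\mathrm{tr}\big(-P^i\mathcal DX^i+4i\Psi_q\mathcal D\Psi_q\big)+E^\#H_0+E^{+q}\nu_{0q}\Big], \tag{2.4}$$

$$H_0=\rho^{-1}\,\mathrm{tr}\Big(\tfrac12P^iP^i-\tfrac1{64}[X^i,X^j]^2-2X^i\Psi\gamma^i\Psi\Big),$$

$$\nu_{0q}=\rho^{-1/2}\,\mathrm{tr}\Big(4i(\gamma^i\Psi)_qP^i+\tfrac12(\gamma^{ij}\Psi)_q[X^i,X^j]\Big).$$

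Here $\mathcal DX^i=dX^i-\Omega^{ij}X^j+[\mathbb A,X^i]$, and similarly for $\Psi$.

Our matrices are those of [1] multiplied by $\rho$, $\rho^2$ and $\rho^{3/2}$. This rescaling produces a term $\mathrm{tr}(PX)\,D\rho/\rho$, which we have removed by shifting $x^a$ by $u^{\#a}\,\mathrm{tr}(PX)/2\rho$. The gauge field $\mathbb A$ multiplies the Gauss constraint $\mathcal G$.

### 2.3 Gauge symmetries as null vectors

Consider an action $\int\Theta$, where $\Theta$ is a one-form on the space of fields, and set $\omega=d\Theta$. A vector field $V$ generates a symmetry with an arbitrary $\tau$-dependent parameter exactly when $i_V\omega=0$. Terms proportional to $\mathcal G$ are allowed on the right, since they can be absorbed in $\delta\mathbb A$. Because $\omega$ is closed, the graded bracket of two null vector fields is again null.

## 3. Obstruction to the covariant coupling to supergravity

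In this section we show that κ-symmetry in a curved background would require the $K_9$ directions to be null. We then show that no choice of higher order terms makes them null.

### 3.1 The class of actions

We fix $\rho=1$ by the $SO(1,1)$ gauge symmetry. Let $W$ denote the frame components of $F$ and of its covariant derivatives. They are graded by mass dimension: $F$ has dimension 1, and all the others have dimension at least 3/2.

A *regular coupling* is an $SO(9)\times SU(N)$ gauge invariant action $\int\big(\Theta+\mathrm{tr}(\mathbb A\mathcal G)\big)$. The components of the real one-form $\Theta$ along the coframe and along $dy$ are formal power series in $y$ and $W$. We require two properties.

**(a)** $\Theta=E^=+O(y^2)$, where $dy$ counts as one power of $y$. At $W=0$ the quadratic part is that of (2.4), up to a multiple of $\sigma\,\mathrm{tr}(PX)$.

**(b)** There are sixteen covariant odd vector fields
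$$V_q=D_{+q}+O(y)+O(W),$$
with components of the same type, which generate local symmetries.

Invariance is understood as in any derivative expansion: it holds on the given superspace for each dimension separately. The terms of order $y^3$ and higher are arbitrary, also at $W=0$, and so are all terms of order $y^2W$.

### 3.2 The two-cluster sector

Take $T\propto\mathrm{diag}(N-1,-1,\dots,-1)$ with $\mathrm{tr}\,T^2=1$, and set

$$X^i=r^iT,\qquad P^i=p^iT,\qquad\Psi_q=\psi_qT. \tag{3.1}$$

This is the fixed set of $S(U(N-1)\times U(1))$, so the covariant vector fields $V_q$ are tangent to it. For the same reason they are tangent to $y=0$.

On (3.1) invariance gives $\mathcal G\propto T$. Also $\mathrm{tr}(T\mathcal G)=0$, because $T$ acts trivially there. Thus $\mathcal G=0$, the gauge field drops out, and $i_{V_q}\omega=0$ holds exactly. From now on $y=(r,p,\psi)$.

### 3.3 Two κ-transformations close on $K_9$

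Besides the $V_q$, we have the null generators $\hat M_{ij}$ of $SO(9)$ and the null vector field

$$V_\#=\text{const}\cdot\sum_q[V_q,V_q\}=D_\#+O(y)+O(W).$$

Let $\mathcal N$ be the span of $D_=,B,D_i,\bar K_i,D_{-q}$ and $\partial/\partial y$. At $y=W=0$ the form $\omega$ is nondegenerate on $\mathcal N$, so its restriction to $\mathcal N$ is invertible as a power series. Hence there are unique vector fields

$$\hat K_i=K_i+w_i,\qquad w_i\in\mathcal N,\qquad\omega(\hat K_i,\mathcal N)=0.$$

We define the antisymmetric matrix

$$\mathcal I_{ij}=\omega(\hat K_i,\hat K_j).$$

In any background $i_{K_i}dE^==0$. By (a), this gives $i_{K_i}\omega=O(y)$ and $\omega(K_i,K_j)=O(y^2)$. Therefore

$$w_i=O(y),\qquad\mathcal I_{ij}=O(y^2). \tag{3.2}$$

The fields $V_\#,V_q,\hat M_{ij},\hat K_i$, together with $\mathcal N$, form a frame. Expand the null vector $[V_q,V_s\}$ in this frame, and call its $\hat K_i$ component $c^i_{qs}$. Pairing with $\mathcal N$ shows that it has no component in $\mathcal N$. Pairing with $\hat K_j$ then gives

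$$\mathcal I_{ij}\,c^j_{qs}=0. \tag{3.3}$$

Let us compute $c$ at $y=0$. The $K_i$ component of $[D_{+q},D_{+s}\}$ is, up to sign, the curvature $R_{\alpha\beta}{}^{ab}$ contracted with $v^{-\alpha}_qv^{-\beta}_su^\#_au^i_b$. By (2.1) and (2.3) it equals

$$C^i_{qs}=c_1'\,F_{\#=ij}\,\gamma^j_{qs}+c_2'\,(*F)_{\#=ijklm}\,\gamma^{jklm}_{qs},\qquad c_1',c_2'\ne0. \tag{3.4}$$

The $O(W)$ terms of $V_q$ cannot change this at dimension 1. Their only part of that dimension is $F$ times $D_{\pm s}$, and flat brackets of the $D_{\pm s}$ are translations. Moreover $C^i_{qq}=0$, so at $y=0$ and up to dimension 1 neither $V_\#$ nor $V_q$ has a $K_i$ component. Thus

$$c^i_{qs}\big|_{y=0}=C^i_{qs}+(\text{dimension}\ge3/2). \tag{3.5}$$

### 3.4 Higher order terms cannot restore $K_9$

We now compute the dimension zero part $\mathcal I^{[0]}$ at $\psi=0$. Here $\omega$ does not mix even and odd directions, so we may work in bosonic flat space, with the structure equations (A.1). The most general Lagrangian form is

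$$\Theta=(1+e)E^=+hE^\#+\pi_iE^i+f\sigma+n_i\Omega^{=i}+k_i\Omega^{\#i}+\tfrac12l_{ij}\Omega^{ij}+\theta .$$

The $SO(9)$ scalars and two-tensors built from $r,p$ are even in $y$, and the vectors are odd. With $L_{ij}=r_ip_j-r_jp_i$, property (a) gives

$$h=\tfrac12p^2+O(y^4),\qquad l_{ij}=-L_{ij}+O(y^4),\qquad\theta=-p\cdot dr+O(y^3)\,dy,$$

$$f=O(y^2),\qquad e=O(y^4),\qquad\pi_i,\ n_i,\ k_i=O(y^3).$$

From (A.1) we find

$$i_{K_i}\omega=hE^i+\tfrac12(l_{ij}+f\delta_{ij})\Omega^{=j}-dk_i+\tfrac12\pi_iE^=-k_i\sigma-k_j\Omega^{ji}, \tag{3.6}$$

$$i_{D_\#}\omega=-dh-h\sigma-\tfrac12\pi_j\Omega^{=j}. \tag{3.7}$$

On $\mathcal N$ we have $\omega=-\sigma\wedge E^=+\Omega^{=i}\wedge E^i+dr^i\wedge dp^i+O(y)$. Solving $\omega(K_i+w_i,\mathcal N)=0$ gives

$$w_i=-h\bar K_i+\tfrac12(l_{ij}+f\delta_{ij})D_j+\{\,\cdot\,,k_i\}+O(y^3), \tag{3.8}$$

where $\{r^i,p^j\}=\delta^{ij}$. Since $\omega(K_i,K_j)=0$, we have $\mathcal I^{[0]}_{ij}=-(i_{K_j}\omega)(w_i)$, and so

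$$\mathcal I^{[0]}_{ij}=\tfrac12p^2L_{ij}-\{k_i,k_j\}+O(y^5). \tag{3.9}$$

For $k_i=0$ this is the matrix $M^2J^{ij}$ found in [1, 3]. It remains to see whether a cubic $k_i$ can cancel it.

The vector $\hat K_i$ is orthogonal to $\mathcal N$ and to $\hat M_{jk}$. The $K_j$ components of $V_\#$ are $O(y)$. Hence $\omega(V_\#,\hat K_i)=0$ together with (3.9) implies $\omega(D_\#,\hat K_i)=O(y^5)$. By (3.7) and (3.8), the cubic term of this equation says that the cubic part of $k_i$ commutes with $p^2$.

As shown in the Appendix, this forces

$$k_i=\lambda\big(p^2r_i-(r\cdot p)\,p_i\big)+\lambda'p^2p_i+O(y^5),\qquad\{k_i,k_j\}=-\lambda^2p^2L_{ij}+O(y^6),$$

with real constants $\lambda,\lambda'$. The two terms of (3.9) therefore have the same sign:

$$\mathcal I^{[0]}_{ij}=\big(\tfrac12+\lambda^2\big)\,p^2L_{ij}+O(y^5). \tag{3.10}$$

### 3.5 Regular couplings exist only in flat superspace

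At $\psi=0$, the parts of (3.3) of dimension 0 and 1 read

$$\mathcal I^{[0]}c^{[0]}=0,\qquad\mathcal I^{[0]}c^{[1]}+\mathcal I^{[1]}c^{[0]}=0. \tag{3.11}$$

We first show that $c^{[0]}=O(y^3)$. By (3.10), the lowest nonzero term of $c^{[0]}$ is orthogonal to both $r$ and $p$. The same is true of each of its parts homogeneous in $r$ and in $p$. A part independent of $r$, or of $p$, must then vanish.

The only remaining candidate of degree below three is $c^i_{qs}=b^{ijk}_{qs}r^jp^k$. Orthogonality makes $b$ totally antisymmetric in $ijk$. It must also be $Spin(9)$ invariant and symmetric in $qs$. But $\mathrm{Sym}^2\,\mathbf{16}=\mathbf1+\mathbf9+\mathbf{126}$ does not contain the three-form $\mathbf{84}$, so $b=0$.

By (3.2), it follows that $\mathcal I^{[1]}c^{[0]}=O(y^5)$. Using (3.5) and (3.10), the quartic term of the second equation in (3.11) is

$$\big(\tfrac12+\lambda^2\big)\,p^2L_{ij}\,C^j_{qs}=0 .$$

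This holds for all $r$ and $p$, so $C^i_{qs}=0$ as a superfield on $\mathcal F$.

The matrices $\gamma^j$ and $\gamma^{jklm}$ are linearly independent. Hence (3.4) gives $F(u^\#,u^=,u^i,u^j)=0$ in every frame. So $F$ vanishes on all Lorentzian four-planes. These form an open set, and therefore $F\equiv0$. We have proved the following.

*For every $N\ge2$, a regular coupling of the mM0 system to an on-shell 11D superspace exists if and only if that superspace is locally flat.*

Purely gravitational backgrounds are also excluded, since their Weyl tensor appears at order $\theta^2$ in the superfield $F$. There is no conflict with [4], where the backreaction that produces (3.10) is absent. Nor is there a conflict with [6]: in three dimensions $\mathcal I$ is an antisymmetric $1\times1$ matrix, and so vanishes.

### 3.6 On the role of regularity

If poles at zero mass are allowed, κ-symmetry can be imposed in any background by a Stückelberg substitution.

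Work on $\mathcal G=0$ with $H_0>0$. Let $U_q$ be the flat κ-symmetry vector fields, rewritten with the curved $D_{+q}$ and $D_=$. The matrix model algebra gives $U_qH_0=0$ and $U_q\nu_{0s}=c\,\delta_{qs}H_0$, with a constant $c\neq0$. Let $\Pi$ be the unit time flow of $\eta^qU_q$, with $\eta^q=-\nu_{0q}/cH_0$ frozen at its initial value. This flow is polynomial in the odd variables $\eta^q$, and it retracts onto the slice $\nu_{0q}=0$.

Pull back by $\Pi$ the Lagrangian (2.4), written with the curved supervielbein. The result has sixteen fermionic gauge symmetries, along the fibres of $\Pi$. In flat superspace $\Pi$ moves along null directions, so the result is again (2.4) up to a boundary term. In a curved background, however, the construction is singular at $H_0=0$, which is where the BPS states of [1] lie.

## 4. The mM0 action in AdS₄×S⁷, AdS₇×S⁴ and pp-wave superspaces

In this section we keep the action polynomial in the matrix fields and instead remove the $K_9$ directions. The flux of the three curved maximally supersymmetric backgrounds [16] provides a way to do this.

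### 4.1 Moving frame adapted to the flux

In these backgrounds $F$ is covariantly constant, and there are frames in which

$$F\ \propto\ \mu\,(E^\#+\zeta E^=)\wedge E^1\wedge E^2\wedge E^3,\qquad
\zeta=\begin{cases}+1&\text{AdS}_4\times S^7,\\ -1&\text{AdS}_7\times S^4,\\ \ \ 0&\text{pp-wave.}\end{cases} \tag{4.1}$$

We normalize $\mu\neq0$ so that for $\zeta=0$ and $E^\#=dx^+$ it is the BMN mass parameter. We split the index $i$ into $I=1,2,3$ and $A=4,\dots,9$.

The frames (4.1) form, locally, the isometry supergroup $G$, and the coframe restricts to its Maurer–Cartan form $g^{-1}dg$ [16]. For $\zeta=1$ the group is $OSp(8|4)$, and for $\zeta=-1$ it is $OSp(8^*|4)$.

The direction of $u^=$ now determines $u^\#$, so the $K_9$ variables are absent. Every null direction with nonzero momentum along the sphere is allowed. In the pp-wave the condition is $p^+\ne0$.

### 4.2 Structure of the isometry superalgebra

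The structure constants are polynomials in the two flux components $\mu$ and $\mu\zeta$. These have weights $w=0$ and $w=2$. This has two consequences.

First, $w$ modulo 2 is a grading, and

$$\mathfrak g=\mathfrak k\oplus\mathbb RD_=\oplus\mathfrak m,\qquad\mathfrak k=\langle D_\#,D_{+q},M_{IJ},M_{AB}\rangle .$$

The part $\mathfrak m$ of odd weight is spanned by $D_i$, $D_{-q}$ and the nine combinations of $\bar K_i$ and $K_i$ that preserve (4.1). No $K_9$ generator preserves (4.1) by itself, so the $\Omega^{=i}$ are independent on these nine combinations.

Second, there is no generator of weight $-2$ or lower. A bracket of two elements of $\mathfrak k$ therefore cannot contain $\mu\zeta$, and has weight zero. Thus $\mathfrak k$ is a subalgebra, and *its structure constants are those of the pp-wave with the same $\mu$*. It is the algebra $su(2|4)$ of [13].

We also need a complement to $\mathfrak k$ that commutes with it. Write (4.1) as $\phi\wedge E^1\wedge E^2\wedge E^3$. For a vector $\xi$ in the plane of $u^=$ and $u^\#$, equation (2.2) gives

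$$\xi^at_a\ \propto\ \big(2\,\xi\cdot\phi+\xi^a\phi^b\Gamma_{ab}\big)\Gamma^{123}.$$

Since $v^-_q\Gamma^au^=_a=0$, the second term acts on $v^-_q$ as $-\xi\cdot\phi$ for $\xi=u^=$, and as $+\xi\cdot\phi$ for $\xi=u^\#$. Hence

$$v_q^-\,\xi^at_a\ \propto\ \mu\,\big(E^\#+3\zeta E^=\big)(\xi)\ v_q^-\Gamma^{123}.$$

In these backgrounds $R_{a\alpha}{}^{bc}=0$, so the vector

$$Z=D_=-3\zeta D_\# \tag{4.2}$$

commutes with $D_{+q}$. It also commutes with $M_{IJ}$ and $M_{AB}$, and these elements together generate $\mathfrak k$. We arrive at

$$\mathfrak g=\mathfrak k\oplus\mathbb RZ\oplus\mathfrak m,\qquad[Z,\mathfrak k]=0,\qquad[\mathfrak k\oplus\mathbb RZ,\mathfrak m]\subset\mathfrak m. \tag{4.3}$$

For $\zeta=\pm1$, the sum $\mathfrak k\oplus\mathbb RZ$ is the subalgebra $u(2|4)$ used in [14].

In the decomposition (4.3), the $Z$ component of $g^{-1}dg$ is $E^=$. Its $\mathfrak k$ component is

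$$a=\big(E^\#+3\zeta E^=,\ E^{+q},\ \Omega^{IJ},\ \Omega^{AB}\big). \tag{4.4}$$

### 4.3 The action

Let $H$ and $\nu_q$ be the Hamiltonian and the dynamical supercharges of the $SU(N)$ BMN model [9, 13]. We normalize them to reduce to $H_0$ and $\nu_{0q}$ at $\mu=0$; the parameter $R$ of [13] is then proportional to $1/\rho$. The bosonic part of $H$ is

$$H=\frac1\rho\,\mathrm{tr}\Big[\tfrac12P^iP^i+\tfrac12\Big(\tfrac{\mu\rho}3X^I+\tfrac i4\epsilon^{IJK}X^JX^K\Big)^2+\tfrac12\Big(\tfrac{\mu\rho}6\Big)^2X^AX^A-\tfrac1{32}[X^I,X^A]^2-\tfrac1{64}[X^A,X^B]^2\Big]. \tag{4.5}$$

Together with the $SO(3)\times SO(6)$ charges, $H$ and $\nu_q$ define functions $\mathcal Q_\varepsilon(y,\rho)$, linear in $\varepsilon\in\mathfrak k$. We take Grassmann valued parameters, so that $\varepsilon$ is even.

Set $\vartheta=\mathrm{tr}(-P^idX^i+4i\Psi_qd\Psi_q)$, and define the vector field $X_\varepsilon$ by $i_{X_\varepsilon}d\vartheta=d_y\mathcal Q_\varepsilon$. The only property of the BMN model that we need is that, for every $\rho>0$, its charges represent the pp-wave algebra $\mathfrak k$ [13]:

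$$X_\varepsilon\mathcal Q_\eta=\mathcal Q_{[\varepsilon,\eta]}\quad\text{modulo }\mathcal G. \tag{4.6}$$

The action is

$$\boxed{\,S=\int\Big[\rho E^=+\mathrm{tr}\big(-P^i\mathcal DX^i+4i\Psi_q\mathcal D\Psi_q\big)+\big(E^\#+3\zeta E^=\big)H+E^{+q}\nu_q\Big]\,} \tag{4.7}$$

where $\mathcal D$ contains $\Omega^{IJ}$, $\Omega^{AB}$ and $\mathbb A$. Apart from the term with $\mathbb A$, its Lagrangian form is

$$\Theta=\rho E^=+\langle\mathcal Q,a\rangle+\vartheta .$$

It is built from left invariant forms, so it is invariant under $G$.

### 4.4 Local supersymmetry

We have

$$\omega=d\rho\wedge E^=+\rho\,dE^=+\langle d\mathcal Q\wedge a\rangle+\langle\mathcal Q,da\rangle+d\vartheta .$$

Regard $\varepsilon\in\mathfrak k$ and $Z$ as left invariant vector fields on $G$. The Maurer–Cartan equations and (4.3) give

$$i_\varepsilon da=-[\varepsilon,a],\qquad i_\varepsilon dE^==0,\qquad i_Zda=0,\qquad i_ZdE^==0 .$$

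Therefore

$$i_\varepsilon\omega=-d\mathcal Q_\varepsilon-\langle\mathcal Q,[\varepsilon,a]\rangle,\qquad
i_{X_\varepsilon}\omega=d_y\mathcal Q_\varepsilon+\langle X_\varepsilon\mathcal Q,a\rangle,\qquad
i_Z\omega=-d\rho .$$

By (4.6), the first two expressions add up to $-(\partial_\rho\mathcal Q_\varepsilon)\,d\rho$, modulo $\mathcal G$. The third can cancel this remainder. Thus $\varepsilon+X_\varepsilon-(\partial_\rho\mathcal Q_\varepsilon)Z$ is null. The corresponding transformations are

$$g^{-1}\delta g=\varepsilon(\tau)-(\partial_\rho\mathcal Q_\varepsilon)\,Z,\qquad\delta y=X_\varepsilon y,\qquad\delta\rho=0, \tag{4.8}$$

with $\delta\mathbb A$ absorbing the multiples of $\mathcal G$. For $\varepsilon=\epsilon^q(\tau)D_{+q}$ they are the sixteen κ-symmetries. This proves the following.

*For every $N$, the action (4.7) is exactly invariant under the isometry supergroup and under local $su(2|4)$ transformations, which include sixteen κ-symmetries.*

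At $y=0$ it is the action of a single M0-brane, with $K_9$ gauge fixed. As $\mu\to0$, the term $3\zeta HE^=$ can be absorbed in $\rho$, up to terms of fourth and higher order in $y$. One then obtains (2.4) with $u^\#$ restricted as in (4.1). This restriction is not polynomial in $F$, which is why section 3 does not apply.

## 5. Equations of motion and supersymmetric solutions

In this section we show that the center of energy motion can be integrated once the matrix motion is known. We then find the BPS conditions.

### 5.1 Equations of motion

Varying $g$ along $Z$, and varying $\rho$, we obtain

$$d\rho=0,\qquad E^==-\langle\partial_\rho\mathcal Q,a\rangle . \tag{5.1}$$

The variations of $y$ and $\mathbb A$ give the BMN equations in the worldline gauge field $a$, and $\mathcal G=0$. The variations along $\mathfrak k$ give nothing new, by (4.8).

Let $\Phi$ be the linear form equal to $\mathcal Q$ on $\mathfrak k$ and to $\rho$ on $Z$. The remaining equations are

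$$\big\langle\Phi,[\eta,(g^{-1}dg)_{\mathfrak m}]\big\rangle=0\qquad\text{for all }\eta\in\mathfrak m .$$

They are solved by

$$E^i=0,\qquad E^{-q}=0,\qquad\Omega^{=i}=0. \tag{5.2}$$

At $\mathcal Q=0$ this pairing on $\mathfrak m$ is given by $\rho\,dE^=$, which is nondegenerate there. So (5.2) is the only solution at least when $\mathcal Q/\rho$ is small. We consider this branch.

In the gauge $a=d\tau\,D_\#$, the bosonic solutions are

$$g(\tau)=g_0\exp\big(\tau D_\#+\chi(\tau)Z\big),\qquad\dot\chi=-\partial_\rho H, \tag{5.3}$$

with $y(\tau)$ any bosonic BMN solution. The term $\dot\chi$ is the backreaction of the relative motion on the center of energy. The momentum is $(\rho+3\zeta H)u^=+Hu^\#$, so the mass is

$$M^2=4H(\rho+3\zeta H).$$

In AdS₇×S⁴ a non-spacelike momentum therefore requires $H\le\rho/3$.

Let us compute the energy $\Delta$ and the angular momentum $J$ for $g_0=1$. Let $\ell$ be the smaller of the two radii, $t$ the global time, and $\varphi$ the angle along an equator of the sphere. On the $(t,\varphi)$ plane,

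$$E^{\#},E^{=}=\ell\,(dt\pm2d\varphi)\quad\text{in AdS}_4\times S^7,\qquad E^{\#},E^{=}=\ell\,(2dt\pm d\varphi)\quad\text{in AdS}_7\times S^4 .$$

With $\Delta=\Theta(\partial_t)$ and $J=-\Theta(\partial_\varphi)$ we find

$$\text{AdS}_4\times S^7:\qquad\Delta-\tfrac12J=2\ell H,\qquad J-\Delta=\ell\rho,$$

$$\text{AdS}_7\times S^4:\qquad\Delta-2J=4\ell H,\qquad\Delta-J=\ell\rho. \tag{5.4}$$

Thus $H\ge0$ reproduces the BPS bounds $\Delta\ge J/2$ and $\Delta\ge2J$. In both spaces $Z\propto\partial_t+\partial_\varphi$. This checks the coefficient 3 in (4.2), since $\Delta-J$ is the generator that commutes with half of the supercharges.

### 5.2 The BPS states are those of the BMN model

As in [1], a rigid supersymmetry $\eta$ is preserved by a bosonic solution if its action can be undone by a κ-transformation. It acts by $g^{-1}\delta g=\mathrm{Ad}_{g^{-1}}\eta$. By (4.8), it is preserved exactly when

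$$\varepsilon(\tau):=\mathrm{Ad}_{g(\tau)^{-1}}\eta\in\mathfrak k\qquad\text{and}\qquad X_{\varepsilon(\tau)}\Psi=0 .$$

By (4.3) and (5.3), the first condition selects sixteen of the 32 supersymmetries. For these, $\varepsilon(\tau)=e^{-\tau\,\mathrm{ad}D_\#}\varepsilon(0)$, which is the time dependence of the BMN supersymmetry parameter. The second condition is then the BMN BPS equation.

*A solution (5.3) preserves exactly as many of the 32 supersymmetries as $y(\tau)$ preserves of the 16 dynamical supersymmetries of the BMN model.*

On a bosonic configuration, the bracket of a supercharge with itself is a sum of squares of the components of $\delta\Psi$. The trace of these brackets is proportional to $H$. So a solution is 1/2 BPS exactly when $H=0$. By (4.5), this means

$$P^i=0,\qquad X^A=0,\qquad X^I=\tfrac43\mu\rho\,\mathbb J^I,$$

where the $\mathbb J^I$ form an $N$-dimensional representation of $su(2)$. These are the fuzzy spheres of [9], labelled by the partitions of $N$. They saturate the bounds above.

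There are also massive BPS states. Take the rotating BMN solution [17]

$$X^4+iX^5=z\,e^{i\mu\tau/6}\,T,$$

with the other $X^i$ equal to zero. It has $H=\mu L_{45}/6>0$. The supercharge bracket of [13] has the eigenvalues $2H\pm\mu L_{45}/3$, each eight times, so eight supersymmetries are preserved. For small $z$ this is a 1/4 BPS state with $M^2>0$. The flat space result that all mM0 BPS states are massless and 1/2 BPS therefore does not extend to these backgrounds.

## 6. Conclusions

1. The mM0 action has no regular κ-symmetric coupling to any non-flat 11D superspace, for any $N\ge2$.
   - The obstruction is linear in the flux. It is the $K_9$ component (3.4) of the superspace curvature, paired with the matrix (3.10).
   - Higher order terms in the matrix fields cannot remove it.
   - The proof covers first order actions in the variables of [1, 2], which include all the mM0 actions known to us. It does not cover higher derivative Lagrangians or additional worldline fields.

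2. With the frame adapted to the flux, an exact action (4.7) exists in AdS₄×S⁷, AdS₇×S⁴ and the pp-wave.
   - It is polynomial in the matrix fields, and has 32 rigid and 16 local supersymmetries.
   - Its equations include the backreaction on the center of energy. Its solutions, charges and BPS states are obtained from those of the BMN model.
   - Like the flat action, it is constructed from symmetry requirements. We do not claim that it is unique, or that it contains all the curvature corrections of M-theory.

## Appendix. Useful formulae

The structure equations of bosonic flat space are

$$\begin{aligned}
dE^=&=-\sigma\wedge E^=+\Omega^{=i}\wedge E^i, &
dE^\#&=\sigma\wedge E^\#+\Omega^{\#i}\wedge E^i,\\
d\Omega^{=i}&=-\sigma\wedge\Omega^{=i}-\Omega^{=j}\wedge\Omega^{ij}, &
d\Omega^{\#i}&=\sigma\wedge\Omega^{\#i}-\Omega^{\#j}\wedge\Omega^{ij},\\
dE^i&=\Omega^{ij}\wedge E^j+\tfrac12\Omega^{=i}\wedge E^\#+\tfrac12\Omega^{\#i}\wedge E^=, &
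d\sigma&=-\tfrac12\Omega^{=i}\wedge\Omega^{\#i},\\
d\Omega^{ij}&=-\Omega^{ik}\wedge\Omega^{jk}+\tfrac12\Omega^{=i}\wedge\Omega^{\#j}+\tfrac12\Omega^{\#i}\wedge\Omega^{=j}.
\end{aligned}\tag{A.1}$$

The general cubic $SO(9)$ vector is

$$k=(a_1r^2+a_2\,r\cdot p+a_3p^2)\,r+(b_1r^2+b_2\,r\cdot p+b_3p^2)\,p .$$

It commutes with $p^2$ when $p\cdot\partial_r\,k=0$. The coefficient of $r$ in this equation gives $a_1=a_2=0$. The coefficient of $p$ then gives $b_1=0$ and $b_2=-a_3$. Hence

$$k_i=\lambda A_i+\lambda'p^2p_i,\qquad A_i=p^2r_i-(r\cdot p)\,p_i .$$

The free Runge–Lenz vector $A_i$ obeys

$$\{A_i,A_j\}=-p^2L_{ij},\qquad\{A_i,p_j\}=p^2\delta_{ij}-p_ip_j,\qquad\{A_i,p^2\}=0 .$$

The second bracket is symmetric in $ij$, so the $\lambda\lambda'$ terms cancel in $\{k_i,k_j\}$. This leaves $\{k_i,k_j\}=-\lambda^2p^2L_{ij}$.

## References

[1] C. Meliveo García, *On Supermembrane in D=4, multiple M0-brane in D=11 and Supersymmetric Higher Spin Theories*, PhD thesis, arXiv:1312.3512.

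[2] I. A. Bandos, *Action for the eleven dimensional multiple M-wave system*, arXiv:1207.0728.

[3] I. A. Bandos and C. Meliveo, Phys. Rev. D 87 (2013) 126011, arXiv:1304.0382.

[4] I. A. Bandos, Phys. Rev. D 82 (2010) 105030, arXiv:1009.3459.

[5] I. A. Bandos, *Multiple M0-brane equations in eleven dimensional pp-wave superspace and BMN matrix model*, arXiv:1202.5501.

[6] I. A. Bandos, *Supersymmetric non-Abelian multiwaves in D=3 AdS superspace*, arXiv:1309.0512.

[7] B. Janssen and Y. Lozano, hep-th/0207199; W. Taylor and M. Van Raamsdonk, hep-th/9812239.

[8] I. Bandos and U. D. M. Sarraga, arXiv:2112.14610; U. D. M. Sarraga, arXiv:2512.01746.

[9] D. Berenstein, J. Maldacena and H. Nastase, hep-th/0202021.

[10] B. de Wit, U. Marquard and H. Nicolai, Commun. Math. Phys. 128 (1990) 39; J. Hoppe and M. Trzetrzelewski, arXiv:1101.4403.

[11] M. R. Douglas, H. Ooguri and A. Strominger, hep-th/9702203.

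[12] S. Sternberg, Proc. Natl. Acad. Sci. USA 74 (1977) 5253; D. Kazhdan, B. Kostant and S. Sternberg, Commun. Pure Appl. Math. 31 (1978) 481.

[13] K. Dasgupta, M. M. Sheikh-Jabbari and M. Van Raamsdonk, hep-th/0205185 (section 4 and appendix B) and hep-th/0207050 (section 2).

[14] S. Fernando, M. Günaydin and O. Pavlyk, hep-th/0207175.

[15] E. Cremmer and S. Ferrara, Phys. Lett. B 91 (1980) 61; L. Brink and P. Howe, Phys. Lett. B 91 (1980) 384.

[16] B. de Wit, K. Peeters, J. Plefka and A. Sevrin, hep-th/9808052; J. Figueroa-O'Farrill and G. Papadopoulos, hep-th/0105308 and hep-th/0211089.

[17] D. Bak, hep-th/0204033; J.-H. Park, hep-th/0208161.
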